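\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}

\title[Spectral spaces and transcendence degree]{When a spectral space is the spectrum of a domain of transcendence degree $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
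We prove that every irreducible spectral space of dimension $n$ with a countable base is the spectrum of an integrally closed domain of transcendence degree $n$ over any given field $k$ and, if $k$ is infinite, of an integrally closed overring of $k[T_1,\ldots,T_{n+1}]$. We also prove that every irreducible spectral space is the spectrum of a domain with B\'ezout integral closure, and we determine the finite-dimensional spectra of the domains whose Zariski space is Noetherian.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Hochster \cite{hochster}, the prime spectra of commutative rings are exactly the \emph{spectral spaces}. The rings used in the proof are very large. Hochster's construction, like the later one of Ershov \cite{ershov}, uses a separate indeterminate for each member of a generating family of open sets, so it gives no bound on the transcendence degree in terms of the dimension of the space. Nor does it describe the \emph{Zariski space} $\Zar(D)$ of the valuation overrings of the resulting domain $D$. Finer constructions are known for special spaces, notably for finite spaces and for trees \cite{lewis,doering-lequain}.

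Restrictions on the size of $\Zar(D)$ can constrain $\Spec(D)$ severely. Spirito \cite{spirito} proved that an integrally closed domain with Noetherian Zariski space is locally a pseudo-valuation domain; its spectrum is therefore a Noetherian tree. The most common restrictions are, however, bounds on the dimension $\dim_v(D)$ of $\Zar(D)$, or on the transcendence degree of $D$ over a field $k$. They give the inequalities
\begin{equation*}
\dim\Spec(D)\leq\dim_v(D)\leq\trdeg_kD,
\end{equation*}
and one may ask what else they imply about the topology of $\Spec(D)$.

We show that, apart from countability, they imply nothing else. Let $X$ be an irreducible spectral space of dimension $n$ with a countable base. Our main result (Theorem \ref{teor:main}) states that, over any field $k$, the space $X$ is the spectrum of a domain of transcendence degree exactly $n$, which can be taken either integrally closed or with Pr\"ufer integral closure. If $k$ is infinite, $X$ is also the spectrum of an intersection of valuation overrings of $k[T_1,\ldots,T_{n+1}]$. The numbers $n$ and $n+1$ are optimal. Over a countable field, this completely describes the spectra of the domains of a given transcendence degree (Corollary \ref{cor:classification}).

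A countable base is needed to obtain this transcendence degree, but not to control the Zariski space. In Section \ref{sect:arbitrary}, we prove that \emph{every} irreducible spectral space is the spectrum of a domain with B\'ezout integral closure, hence of a domain with $\dim_v(D)=\dim(D)$ (Theorem \ref{teor:bezout}). The same construction tells which finite-dimensional spaces can be $\Spec(D)$ when $\Zar(D)$ is Noetherian (Theorem \ref{teor:noeth}).

From \cite{hochster} we take the idea of removing unwanted primes by adjoining fractions. The new point in the main theorem is that these steps can be alternated with hypersurface sections, which keep the dimension bounded and preserve any finite amount of information already obtained (Section \ref{sect:charts}).

\section{Background}
\subsection{Spectral spaces}
We refer to \cite{hochster} for the following facts. Let $X$ be a spectral space. We write $y\leq x$ if $x$ is in the closure of $y$; on a prime spectrum, this is the inclusion. The dimension of $X$ is the supremum of the lengths of its chains. If $X$ is irreducible, its generic point is denoted by $\eta$.

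Let $\CC(X)$ be the family of the closed sets with quasi-compact complement. It is countable if and only if $X$ has a countable base. The Boolean combinations of its members are the \emph{constructible} sets; they are the clopen sets of a compact Hausdorff topology, the \emph{patch topology}. The closure of a patch closed set $Z$ consists of the points $x$ such that $y\leq x$ for some $y\in Z$.

A finite poset is regarded as a spectral space whose closed sets are the upper sets. A map of spectral spaces with finite image is spectral if and only if it preserves the order and its fibres are constructible.

\subsection{The Zariski space}
The space $\Zar(D)$ is spectral, with basic open sets $\{V\mid x_1,\ldots,x_r\in V\}$. The center map $\gamma\colon\Zar(D)\to\Spec(D)$, $V\mapsto\mm_V\cap D$, is spectral, closed and surjective \cite{dff}. If $D$ is integrally closed, then the fibres of $\gamma$ are connected \cite[Section 3]{hlot}. We write $\kappa(\cdot)$ for residue fields and $\VV(I)$ for the closed set defined by an ideal $I$.

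A domain $D$ is \emph{quasi-Pr\"ufer} if it satisfies the following equivalent conditions (see \cite{ace} and \cite[Section 6.5]{fhp}):
\begin{itemize}
\item the integral closure of $D$ is a Pr\"ufer domain;
\item every element of the quotient field is a root of a polynomial over $D$ whose coefficients generate the unit ideal;
\item $\kappa(V)$ is algebraic over $\kappa(\gamma(V))$ for every $V\in\Zar(D)$.
\end{itemize}
This property passes to localizations and to quotients by prime ideals, and it implies that $\dim_v(D)=\dim(D)$.

\subsection{Varieties}
A \emph{variety} is an integral separated scheme of finite type over a field $k$. In Section \ref{sect:charts} we use the following theorems.
\begin{enumerate}[(V1)]
\item\label{V:bertini} Let $k$ be infinite and let $W\subseteq\mathbb{P}^N_k$ be a quasi-projective variety of dimension at least $2$. A general hyperplane section of $W$ is normal if $W$ is normal, and it is irreducible if $k$ is algebraically closed (\cite{seidenberg}, \cite[Section 3.4]{fov}).
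\item\label{V:stein} Let $W\to\Spec(A)$ be a proper, surjective and generically finite morphism of varieties, with $W$ normal. The connected components of the fibre over $\qq$ correspond to the primes over $\qq$ in the integral closure of $A$ in $k(W)$ (Stein factorization; cf.\ \cite[III.11]{hartshorne}).
\item\label{V:ample} On a projective variety, the zero set of a section of an ample line bundle is nonempty if the variety has dimension at least $1$, and connected if it has dimension at least $2$. (Apply \cite[III.7.9]{hartshorne} to the normalization of a geometric component.)
\item\label{V:groth} Let $R$ be an excellent normal local ring of dimension at least $r+2$, and let $f_1,\ldots,f_r$ be non-units. Then the punctured spectrum of $R/(f_1,\ldots,f_r)$ is connected. (Apply \cite[XIII.2.1]{sga2} to the completion.)
\item\label{V:dejong} Let $W$ be a variety with an effective Cartier divisor. There are a regular variety $M$, a proper, surjective and generically finite morphism $M\to W$, and a finite group $G$ of $W$-automorphisms of $M$ with the following properties: $k(M)^G$ is purely inseparable over $k(W)$, and the support of the preimage of the divisor has strict normal crossings \cite[Theorem 5.13 and Corollary 5.15]{dejong}.
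\end{enumerate}

\section{A criterion and two reductions}
Given a map $\varphi\colon X\to\Spec(D)$ and $a\in D$, we put
\begin{equation*}
Z(a):=\{x\in X\mid a\in\varphi(x)\}.
\end{equation*}
All our spectra will be computed through the following form of a criterion of Hochster \cite{hochster}.

\begin{lemma}\label{lemma:criterion}
Let $X$ be a spectral space, $D$ a ring, and $\varphi\colon X\to\Spec(D)$ a map such that $Z(a)\in\CC(X)$ for every $a\in D$. Suppose that:
\begin{enumerate}[\upshape(H1)]
\item every member of $\CC(X)$ has the form $Z(a)$;
\item for all $b_1,b_2\in D$, there is $b\in(b_1,b_2)$ with $Z(b)=Z(b_1)\cap Z(b_2)$;
\item if $Z(b)\subseteq Z(a)$, then $a\in\rad(bD)$.
\end{enumerate}
Then $\varphi$ is a homeomorphism.
\end{lemma}
\begin{proof}
By (H1), $\varphi$ is a topological embedding. It is continuous in the patch topologies, so its image is patch closed. Hence it suffices to show that the image meets every nonempty set $\VV(b_1,\ldots,b_r)\setminus\VV(a)$. By (H2), there is $b\in(b_1,\ldots,b_r)$ with $Z(b)=\bigcap_iZ(b_i)$. Since $a\notin\rad(bD)$, (H3) gives a point of $Z(b)\setminus Z(a)$.
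\end{proof}

The first reduction allows us to work over countable fields.
\begin{prop}\label{prop:basechange}
Let $k_0\subseteq k$ be a regular field extension, with $k_0$ countable and $k$ uncountable, and let $D$ be a $k_0$-domain. Then $D\otimes_{k_0}k$ has an overring $R$ with $\Spec(R)\simeq\Spec(D)$. Moreover, $R$ is integrally closed if $D$ is, and quasi-Pr\"ufer if $D$ is.
\end{prop}
\begin{proof}
Let $K$ and $L$ be the quotient fields of $D$ and of $D\otimes k$, and let $(e_i)$ be a basis of $k$ over $k_0$. Take $V\in\Zar(D)$, with valuation $v$. Since $\kappa(V)\otimes k$ is a domain, the formula
\begin{equation*}
v^*\Bigl(\sum a_i\otimes e_i\Bigr):=\min_i v(a_i)
\end{equation*}
defines a valuation of $L$, independent of the basis. Its ring $V^*$ has the same value group as $V$, and $\kappa(V^*)$ is the quotient field of $\kappa(V)\otimes k$. For $f\in L$, the set $M(f):=\{V\mid f\in\mm_{V^*}\}$ belongs to $\CC(\Zar(D))$. Indeed, if $f=(\sum a_i\otimes e_i)/(\sum b_j\otimes e_j)$, then $V\notin M(f)$ if and only if there is an $a_i\neq0$ such that $b_j/a_i\in V$ for all $j$.

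Call a ring $R$ between $D\otimes k$ and $\bigcap_V V^*$ \emph{admissible} if $\mm_{V^*}\cap R$ depends only on $\gamma(V)$. The ring $D\otimes k$ is admissible, so by Zorn's lemma there is a maximal admissible ring $R$. Define $\varphi\colon\Spec(D)\to\Spec(R)$ by $\varphi(\gamma(V)):=\mm_{V^*}\cap R$. For $f\in R$ we have $\gamma^{-1}(Z(f))=M(f)$; since $\gamma$ is continuous, closed and surjective, $Z(f)\in\CC(\Spec(D))$.

We check the conditions of Lemma \ref{lemma:criterion}. Any $b_1,b_2\in R$ lie in the quotient field of $D\otimes k_1$ for some countable intermediate field $k_1$. If $\lambda\in k$ is transcendental over $k_1$, then $v^*(b_1+\lambda b_2)=\min\{v^*(b_1),v^*(b_2)\}$ for all $V$. This gives (H2), and (H1) follows because $D\subseteq R$.

Suppose $Z(b)\subseteq Z(a)$. If $b=0$ then $a=0$, so let $b\neq0$. For $V\in M(b)$, the prime $\rad(bV^*)$ is the maximal ideal of $V_1^*$ for some overring $V_1$ of $V$, and thus it contains $a$. Hence $V\in M(a^N/b)$ for large $N$. By patch compactness, a single $N$ works for all $V\in M(b)$, and then $z:=a^N/b$ lies in every $V^*$. Let $F\in R[T]$ and $x=\gamma(V)$. If $x\in Z(b)$, then $F(z)\in\mm_{V^*}$ if and only if $F(0)\in\varphi(x)$. If $x\notin Z(b)$, this happens if and only if $b^{\deg F}F(z)\in\varphi(x)$. So $R[z]$ is admissible, and $z\in R$. This proves (H3), and $\varphi$ is a homeomorphism.

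Suppose that $D$ is integrally closed, and let $\overline{R}$ be the integral closure of $R$. The continuous map $V\mapsto\mm_{V^*}\cap\overline{R}$ sends the connected space $\gamma^{-1}(x)$ into the fibre of $\Spec(\overline{R})$ over $\varphi(x)$, which is totally disconnected. Thus $\overline{R}$ is admissible, and $R=\overline{R}$.

Suppose that $D$ is quasi-Pr\"ufer. Let $V'\in\Zar(R)$ have center $\varphi(x)$, and put $V:=V'\cap K$. As $\varphi(x)$ contracts to $x\otimes k$ in $D\otimes k$, the map $\kappa(x)\otimes k\to\kappa(V')$ is injective. The domain $\kappa(V)\otimes k$ is integral over $\kappa(x)\otimes k$, so it also injects into $\kappa(V')$. This means that $V'=V^*$, and so $\kappa(V')$ is algebraic over $\kappa(\varphi(x))$.
\end{proof}

The second reduction replaces a spectral space by finite spaces of no larger dimension. This kind of approximation goes back to Isbell \cite{isbell}; we include a proof of the form we need.
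\begin{lemma}\label{lemma:isbell}
Let $X$ be a spectral space with $\dim X\leq n$. Every spectral map $f$ from $X$ to a finite poset $Q$ is the composition of a spectral surjection $\pi\colon X\to P$ and an order-preserving map $P\to Q$, where $P$ is a finite poset with $\dim P\leq n$.
\end{lemma}
\begin{proof}
For $Z\subseteq X$ closed, let $\sigma(Z)$ be the set of the points $x$ for which there is $y\in Z$ with $y\leq x$ and $f(y)\neq f(x)$. It is a closed subset of $Z$, since
\begin{equation*}
\sigma(Z)=\bigcup_{q\in Q}\Bigl(\overline{Z\cap f^{-1}(q)}\cap f^{-1}(\{q'\mid q'>q\})\Bigr).
\end{equation*}
For fixed $x$, the possible points $y$ form a patch closed set. By compactness, $\sigma$ commutes with downward directed intersections. Also, $\sigma^{n+1}(X)=\emptyset$.

We construct $X=Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_{n+1}$ in $\CC(X)$ such that $\sigma(Z_j)\subseteq Z_{j+1}$ and $\sigma^{n+1-j}(Z_j)=\emptyset$. Given $Z_j$, the sets $Z\in\CC(X)$ with $\sigma(Z_j)\subseteq Z\subseteq Z_j$ form a directed family with intersection $\sigma(Z_j)$. So the closed sets $\sigma^{n-j}(Z)$ have empty intersection, and one of them is empty. We take the corresponding $Z$ as $Z_{j+1}$. At the end, $Z_{n+1}=\emptyset$.

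Put $h(x):=\max\{j\mid x\in Z_j\}$. If $y\leq x$, then $h(y)\leq h(x)$, and the inequality is strict when $f(y)\neq f(x)$. Order $Q\times\{0,\ldots,n\}$ by declaring $(q,i)<(q',i')$ if $q\leq q'$ and $i<i'$. Then $\pi:=(f,h)$ is spectral, and its image $P$ has dimension at most $n$.
\end{proof}

\section{Arbitrary spectral spaces}\label{sect:arbitrary}
In this section, $X$ is any irreducible spectral space. As in \cite{ershov}, we realize $X$ by a union of rings with finite spectrum. These rings are obtained by gluing primes of semilocal B\'ezout domains, in the spirit of \cite{doering-lequain}. Generic power series will let us do so compatibly and without residue extensions.

Let $\CC^*:=\CC(X)\setminus\{X\}$. Let $k$ be obtained from an arbitrary field by adjoining indeterminates $c_{Y,i}$, for $Y\in\CC^*$ and $i\geq1$, and put
\begin{equation*}
f_Y:=\sum_{i\geq1}c_{Y,i}s^i\in k[[s]].
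\end{equation*}
The $f_Y$ are algebraically independent over $k$. Indeed, the coefficients of a relation involve only finitely many $c_{Y,i}$; specializing the others, we would get a nonzero polynomial vanishing on a product of infinite sets. By linear disjointness, the $f_Y$ remain independent over any extension $K$ of $k$, inside $K((s))$.

Fix a set $\EE$ of pairs $(y,x)$ with $y<x$, whose transitive closure is the relation $<$. For a finite $\FF\subseteq\CC^*$, put $\tau_\FF(x):=\{Y\in\FF\mid x\in Y\}$ and $P_\FF:=\tau_\FF(X)$. We draw an arrow $p\to q$ if $p\neq q$ and $(p,q)$ is the image of a pair in $\EE$. In this case $p\subsetneq q$, so the arrows generate a partial order on $P_\FF$, with minimum $\emptyset=\tau_\FF(\eta)$. The maps $\tau_\FF$ are spectral, and by patch compactness they identify $X$ with $\varprojlim P_\FF$.

Take new indeterminates $T_Y$, and for $p\in P_\FF$ let $K_p:=k(T_Y\mid Y\in\FF\setminus p)$. Each arrow $p\to q$ gives a $K_q$-embedding
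\begin{equation}\label{eq:embedding}
K_p\longrightarrow K_q((s)),\qquad T_Y\longmapsto f_Y\quad(Y\in q\setminus p).
\end{equation}
The preimage $V_{pq}$ of $K_q[[s]]$ is a discrete valuation ring of $K_p$ with residue field $K_q$. For fixed $p$ these rings are distinct, since $T_Y$ is a non-unit of $V_{pq}$ exactly when $Y\in q$. Define
\begin{equation*}
D_\FF:=\Bigl\{(a_p)\in\prod_{p\in P_\FF}K_p \Bigm| a_p\in V_{pq}\text{ has residue }a_q\text{ whenever }p\to q\Bigr\}.
\end{equation*}
An element of $D_\FF$ is determined by $a_\emptyset$, so $D_\FF$ is a subring of $K_\emptyset$. To a path $c=(\emptyset=p_0\to\cdots\to p_m)$ we associate the composite $V_c$ of the valuation rings $V_{p_{i-1}p_i}$. It is a valuation ring of $K_\emptyset$ of rank $m$, and it contains $D_\FF$.

\begin{lemma}\label{lemma:finite}
In the notation above:
\begin{enumerate}[\upshape(a)]
\item $p\mapsto\pp_p:=\{a\mid a_p=0\}$ is a homeomorphism $P_\FF\to\Spec(D_\FF)$;
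\item $D_\FF$ has quotient field $K_\emptyset$, and $c\mapsto V_c$ is a bijection between the paths starting at $\emptyset$ and $\Zar(D_\FF)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J_p\neq(0)$ be the intersection of the maximal ideals of the $V_{pq}$, with $J_p=K_p$ if $p$ is maximal. Elements of $D_\FF$ can be built from the top down: once $a_q$ has been chosen for all $q>p$, the approximation theorem shows that the possible values of $a_p$ form a coset of $J_p$. In particular, $D_\FF/\pp_p\subseteq K_p$ contains $J_p$, and so it has quotient field $K_p$.

(a) We use Lemma \ref{lemma:criterion}. Each $Z(a)$ is an upper set, and every upper set is obtained by the procedure just described. For (H2), take $b_1+\lambda b_2$ with $\lambda$ general in the infinite field $k$. If $Z(b)\subseteq Z(a)$, let $z_p:=a_p^N/b_p$ for $p\notin Z(b)$, and $z_p:=0$ otherwise. Since the $V_{pq}$ are discrete of rank one, $z\in D_\FF$ for large $N$, and $a^N=bz$.

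(b) Let $V\neq K_p$ be a valuation overring of $D_\FF/\pp_p$. If $V$ were contained in no $V_{pq}$, it would be independent of each of them, and the approximation theorem would give an element of $J_p$ outside $V$. Hence $V\subseteq V_{pq}$ for some $q$, and the image of $V$ in $K_q$ is a valuation overring of $D_\FF/\pp_q$. Starting from $p=\emptyset$ and iterating, we see that every valuation overring of $D_\FF$ is some $V_c$. The vertices of $c$ are the centers of the overrings of $V_c$, so $c$ is unique.
\end{proof}

Let $\FF\subseteq\GG$, and let $p\to q$ be an arrow of $P_\GG$. Then either $p\cap\FF=q\cap\FF$, or $p\cap\FF\to q\cap\FF$ is an arrow of $P_\FF$. Accordingly, \eqref{eq:embedding} restricts, on the field attached to $p\cap\FF\in P_\FF$, to the identity or to the embedding of that arrow. Hence $D_\FF\subseteq D_\GG$, and the induced map of spectra is $p\mapsto p\cap\FF$. The induced map of Zariski spaces sends a path to its image with the repetitions deleted. We put
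\begin{equation*}
D(X,\EE):=\bigcup_\FF D_\FF.
\end{equation*}

\begin{teor}\label{teor:bezout}
Every irreducible spectral space is homeomorphic to the spectrum of a domain whose integral closure is a B\'ezout domain. More precisely, $D(X,\EE)$ is such a domain for every $\EE$ as above.
\end{teor}
\begin{proof}
We have $\Spec(D(X,\EE))=\varprojlim\Spec(D_\FF)=\varprojlim P_\FF=X$. By Lemma \ref{lemma:finite}, the integral closure of $D_\FF$ is a finite intersection of valuation rings, so it is a B\'ezout domain. The integral closure of $D(X,\EE)$ is the directed union of these domains. Finally, the set of all pairs $y<x$ is a possible choice of $\EE$.
\end{proof}

\begin{cor}
Every spectral space is homeomorphic to the spectrum of a ring $R$ such that $R/\pp$ is quasi-Pr\"ufer, and thus $\dim_v(R/\pp)=\dim(R/\pp)$, for every prime $\pp$.
\end{cor}
\begin{proof}
Adding a generic point, we make the space a closed subset of an irreducible spectral space. Take a quotient of the domain given by the theorem.
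\end{proof}

We now turn to the Noetherian condition studied in \cite{spirito}. A \emph{cover} in $X$ is a pair $y<x$ with no point strictly between $y$ and $x$. It \emph{enters} a closed set $Y$ if $x\in Y$ and $y\notin Y$.

\begin{teor}\label{teor:noeth}
Let $X$ be an irreducible spectral space of finite dimension. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X\simeq\Spec(D)$ for some domain $D$ such that $\Zar(D)$ is Noetherian;
\item every closed subset of $X$ is entered by only finitely many covers.
\end{enumerate}
\end{teor}
\begin{proof}
(i) $\Longrightarrow$ (ii). Let $Y$ be closed, and let $V_1,\ldots,V_r$ be the generic points of the irreducible components of $\gamma^{-1}(Y)$. Given a cover $y<x$ entering $Y$, choose valuation overrings $V\subseteq V'$ with centers $x$ and $y$ \cite[Section 19]{gilmer}. Then $V\subseteq V_i$ for some $i$. The rings $V_i$ and $V'$ are comparable and $y\notin Y$, so $V_i\subsetneq V'$. Hence $y<\gamma(V_i)\leq x$, that is, $\gamma(V_i)=x$. Thus $x$ and $y$ are both centers of overrings of $V_i$. For each $i$ these centers form a chain in $X$, so they are finitely many.

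(ii) $\Longrightarrow$ (i). Each minimal point of a proper closed set $Y$ is the top of a cover entering $Y$. So all closed sets have finitely many irreducible components; as $\dim X<\infty$, the space $X$ is Noetherian \cite{ohm-pendleton}. In particular, every closed set is in $\CC(X)$. Let $\EE$ be the set of all covers, and let $D:=D(X,\EE)$.

Let $y<x$. Suppose that $\FF$ contains $\overline{\{x\}}$, and that $\tau_\FF$ is injective on the finite set formed by $y$, $x$ and the endpoints of the covers entering $\overline{\{x\}}$. A cover with the same image as $(y,x)$ enters $\overline{\{x\}}$, so it is equal to $(y,x)$. Therefore:
\begin{itemize}
\item[$(*)$] for all large $\FF$, no cover other than $(y,x)$ has image $(\tau_\FF(y),\tau_\FF(x))$.
\end{itemize}

A point $V$ of $\Zar(D)=\varprojlim\Zar(D_\FF)$ is a compatible family of paths. Their lengths do not decrease with $\FF$, and they are bounded by $\dim V\leq\dim_v(D)=\dim X$. So they are eventually constant, and the vertices define a chain $\eta=x_0<\cdots<x_m$ in $X$. Every arrow is the image of a cover, so by $(*)$ each pair $x_{i-1}<x_i$ is a cover. Conversely, every such chain gives a compatible family of paths. Hence $\Zar(D)$ is the set of the saturated chains starting at $\eta$, and the closure of a chain $c$ consists of the chains that extend it.

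By $(*)$, the set of the chains containing a given cover is the preimage of a subset of some finite space $\Zar(D_\FF)$, so it is constructible. Intersecting over the covers in $c$, we see that the closure of $c$ is constructible. Now $\Zar(D)$ is the spectrum of the integral closure of $D$, and we have shown that each prime of this ring is the radical of a finitely generated ideal. By \cite{ohm-pendleton}, its spectrum is Noetherian.
\end{proof}

\section{Approximation by affine domains}\label{sect:charts}
In this section, $k$ is a field and $X$ is an irreducible spectral space of finite dimension $n\geq1$.

A \emph{chart} is a pair $(A,\varphi)$, where $A$ is a finitely generated $k$-domain and $\varphi\colon X\to\Spec(A)$ is a spectral map with finite image such that $\varphi(\eta)=(0)$. We say that the chart is normal, or has dimension $d$, if this holds for $A$. Given charts $(A,\varphi)$ and $(A',\varphi')$, a $k$-homomorphism $u\colon A\to A'$ \emph{respects} a subset $S\subseteq A$ if $Z(u(a))=Z(a)$ for every $a\in S$. If $u$ respects all of $A$, we call $(A',\varphi')$ an \emph{extension} of $(A,\varphi)$. Thus, to make an affine domain $A'\supseteq A$ into an extension, it is enough to lift the finite poset $\varphi(X)$ to $\Spec(A')$, preserving the order and the zero ideal.

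We first construct extensions that fulfil single instances of (H1), (H2), (H3) and of the quasi-Pr\"ufer property. Then we show how to bring the dimension back down.

\begin{lemma}\label{lemma:variable}
Let $(A,\varphi)$ be a chart, $z$ an indeterminate and $Y\in\CC(X)\setminus\{X\}$. There is an extension $(A[z],\varphi')$ in which $Z(z)=Y$. If $Y=\emptyset$, it satisfies $Z(a+zb)=Z(a)\cap Z(b)$ for all $a,b\in A$.
\end{lemma}
\begin{proof}
Put $\varphi'(x):=\varphi(x)A[z]$ for $x\notin Y$, and $\varphi'(x):=(\varphi(x),z)$ for $x\in Y$.
\end{proof}

\begin{lemma}\label{lemma:fraction}
Let $(A,\varphi)$ be a chart, and let $a,b\in A$ be nonzero with $Z(b)\subseteq Z(a)$. For large $N$, the element $z:=a^N/b$ has the following properties:
\begin{enumerate}[\upshape(a)]
\item $A[z]$ can be made into an extension of $(A,\varphi)$;
\item if $A$ is normal, so can the integral closure $A'$ of $A[z]$.
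\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each pair $\pp\subseteq\qq$ in $\varphi(X)$ with $b\in\qq\setminus\pp$, choose a discrete valuation ring of $\kappa(\pp)$ dominating $(A/\pp)_\qq$. Since $a\in\qq$, for large $N$ the image of $z$ lies in the maximal ideal of each of these finitely many rings. It follows that $(\qq,z)$ is a prime of $A[z]$ lying over $\qq$, and that it contains the unique prime over $\pp$. Note that $\pp=(0)$ is available for every $\qq$ containing $b$. So we can lift $\qq\in\varphi(X)$ to $(\qq,z)$ if $b\in\qq$, and to the unique prime over it otherwise.

(b) Let $Q:=\varphi(X)\setminus\{(0)\}$ and $I:=\prod_{\qq\in Q}\qq$. Apply \ref{V:dejong} to the blow-up of $I$ and to the divisor defined by $abI$. We get a proper morphism $f\colon M\to\Spec(A)$, a group $G$, and a strict normal crossings divisor on $M$. By a \emph{component} we mean an irreducible component of this divisor. The preimages of $\VV(a)$, of $\VV(b)$ and of each $\VV(\qq)$ are unions of components.

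Let $\Delta$ be the union of the components on which $b$ vanishes and $a$ does not, and put $M^\circ:=M\setminus\Delta$. For large $N$, the function $z$ is regular on $M^\circ$ and vanishes wherever $a$ does. As $M^\circ$ is normal, we obtain a $G$-invariant morphism $g\colon M^\circ\to\Spec(A')$.

Fix $\qq\in Q$. Say that a component $E$ \emph{belongs to $\qq$} if $f(E)=\VV(\qq)$. Such a component is not contained in $\Delta$, because $b\in\qq$ implies $a\in\qq$. The fibre $F_\qq:=f^{-1}(\qq)$ is the union of the irreducible sets $E\cap F_\qq$, for $E$ belonging to $\qq$. We use the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $E\neq E'$ be components not contained in $\Delta$, with $E'$ belonging to $\qq$. If $E\cap E'$ meets $F_\qq$, then it meets $F_\qq\cap M^\circ$.
\end{itemize}
Indeed, let $\xi$ be a generic point of $E\cap E'$ that specializes to a point of $F_\qq$. Then $f(\xi)=\qq$. Since $\xi$ has codimension $2$ in $M$, it lies on no third component, and so $\xi\notin\Delta$.

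We claim that $g(F_\qq\cap M^\circ)$ is a single point $\qq'$. This is clear if $b\notin\qq$, because $A'[1/b]=A[1/b]$. If $b\in\qq$, the image is contained in the finite discrete set of the primes of $A'$ over $(\qq,z)$. By $(\dagger)$, every connected component of $F_\qq$ meets $M^\circ$ in a nonempty connected set, on which $g$ must be constant. Since $A$ is normal and $k(M)^G$ is purely inseparable over its quotient field, $G$ acts transitively on the primes over $\qq$ in the integral closure of $A$ in $k(M)$. By \ref{V:stein}, it acts transitively on the connected components of $F_\qq$. As $g$ is invariant, the claim follows.

It remains to show that $\qq\mapsto\qq'$ preserves the order. Let $\pp\subsetneq\qq$ be in $Q$, and let $E$ belong to $\pp$. Then $E$ contains a point of $F_\qq$, which lies on some $E'$ belonging to $\qq$. By $(\dagger)$, $E$ contains a point $\xi\in F_\qq\cap M^\circ$. The generic point of $E$ is sent by $g$ to $\pp'$, and $g(\xi)=\qq'$. Hence $\pp'\subseteq\qq'$.
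\end{proof}

\begin{lemma}\label{lemma:content}
Let $(A,\varphi)$ be a chart, and let $a,b\in A$ be nonzero. There is an extension containing elements $z_0,\ldots,z_m$ such that $\sum_iz_ia^ib^{m-i}=0$ and $\bigcap_iZ(z_i)=\emptyset$.
\end{lemma}
\begin{proof}
By ascending induction on $\qq\in\varphi(X)$, we choose a nonzero homogeneous polynomial $G_\qq\in\kappa(\qq)[T_0,T_1]$. Put $G_{(0)}:=bT_0-aT_1$. Let $\qq\neq(0)$. For each $\pp\subsetneq\qq$ in $\varphi(X)$, take a valuation ring $V_{\pp\qq}$ of $\kappa(\pp)$ that dominates $(A/\pp)_\qq$ and whose residue field is algebraic over $\kappa(\qq)$. Scale $G_\pp$ so that its coefficients generate $V_{\pp\qq}$, and let $G_{\pp\qq}$ be its reduction. Taking a product of norms, we can choose $G_\qq$ so that it is divisible by $G_{\pp\qq}$ over $\kappa(V_{\pp\qq})$ for every $\pp$.

Let $m$ be at least the degree of every $G_\pp$. We regard indeterminates $z_0,\ldots,z_m$ as the coefficients of the form $\sum z_iT_0^iT_1^{m-i}$. Let $\pp'$ be the set of the $F\in A[z_0,\ldots,z_m]$ such that $F(G_\pp C)=0$ over $\kappa(\pp)$, where $C$ is the form of degree $m-\deg G_\pp$ with indeterminate coefficients. Then $\pp'$ is a prime lying over $\pp$, and it does not contain all the $z_i$.

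If $\pp\subsetneq\qq$ and $F\in\pp'$, reduction modulo the maximal ideal of $V_{\pp\qq}$ gives $F(G_{\pp\qq}C)=0$. Since $G_{\pp\qq}$ divides $G_\qq$, we get $F\in\qq'$. Thus $\pp\mapsto\pp'$ makes $A[z_0,\ldots,z_m]/(0)'$ into an extension. The required equation holds there because $G_{(0)}(a,b)=0$.
\end{proof}

The next lemma is standard; compare \cite[\S6]{mumford}.
\begin{lemma}\label{lemma:bertini}
Let $W$ be an affine variety of dimension $d\geq1$, let $U\subseteq W$ be a dense open set, and let $Z\subseteq W$ be a closed set, possibly empty, of codimension at least $2$. Then some irreducible closed set of dimension $d-1$ contains $Z$ and meets $U$.
\end{lemma}
\begin{proof}
Working on a geometric component of $W$ and taking images, we may assume that $k$ is algebraically closed. If $d=1$, take a closed point of $U$. Otherwise, let $f_j$ be generators of the ideal of $Z$, and let $t_i$ be generators of the coordinate ring. The functions $f_j$ and $f_jt_i$ embed $W\setminus Z$ in a projective space. By \ref{V:bertini}, for a general linear combination $f$ of them, $\VV(f)\setminus Z$ is irreducible and meets $U$. All the irreducible components of $\VV(f)$ have dimension $d-1$, so none of them lies in $Z$, and $\VV(f)$ is irreducible.
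\end{proof}

\begin{prop}\label{prop:cut}
Let $(B,\varphi)$ be a chart and let $S\subseteq B$ be finite. There is a chart $(B/\pp,\psi)$ of dimension at most $n$ such that the quotient map respects $S$.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:isbell}, $\varphi=\varphi_0\circ\pi$, where $\pi$ is a spectral surjection onto a finite poset $P$ of dimension at most $n$ and $\varphi_0$ preserves the order. By descending induction, we construct an order-preserving map $\psi_0\colon P\to\Spec(B)$ such that
\begin{equation*}
\psi_0(p)\supseteq\varphi_0(p),\qquad S\cap\psi_0(p)=S\cap\varphi_0(p),\qquad\dim B/\psi_0(p)\leq n-\hgt(p).
\end{equation*}
Suppose that $\psi_0(q)$ is defined for all $q>p$. The set $Z:=\bigcup_{q>p}\VV(\psi_0(q))$ is contained in $\VV(\varphi_0(p))$, and it is empty or has dimension smaller than $n-\hgt(p)$. Let $U$ be the open set where no element of $S\setminus\varphi_0(p)$ vanishes. Starting from $\VV(\varphi_0(p))$, we apply Lemma \ref{lemma:bertini} as long as the dimension exceeds $n-\hgt(p)$. We end with an irreducible closed set that contains $Z$ and meets $U$, and we let $\psi_0(p)$ be its generic point.

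Now take $\psi:=\psi_0\circ\pi$ and $\pp:=\psi(\eta)$.
\end{proof}

The ring $B/\pp$ need not be normal, and $\psi$ need not lift to its normalization. To preserve normality, the hypersurface must be chosen more carefully.

\begin{prop}\label{prop:normalcut}
Let $A$ be a normal affine $k$-domain of dimension $d$, and let $B=A[z]$ be a polynomial ring. Let $(B,\varphi)$ be a chart and let $S\subseteq B$ be finite. Suppose that one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $k$ is algebraically closed and $d=n$;
\item $k$ is infinite and $d>n$.
\end{enumerate}
Then there are a normal chart $(A',\varphi')$ of dimension $d$ and a homomorphism $B\to A'$ that respects $S$. In case {\upshape(ii)}, it makes $A'$ an overring of $A$.
\end{prop}
\begin{proof}
Let $\psi\colon X\to\Spec(B)$ be given by Proposition \ref{prop:cut}, and put $Q:=\psi(X)\setminus\{\psi(\eta)\}$. Every $\qq\in Q$ satisfies $\dim B/\qq\leq n-1$, that is, $\hgt\qq\geq d-n+2$. The inequality is strict if $\qq$ is not minimal in $Q$. Put $\rr_\qq:=\qq$ in case (i), and $\rr_\qq:=(\qq\cap A)B$ in case (ii). In both cases $\hgt\rr_\qq\geq2$, and $\hgt\rr_\qq\geq3$ if $\qq$ is not minimal in $Q$.

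Let $W\to\Spec(B)$ be the normalized blow-up of $\prod_{\qq\in Q}\rr_\qq$. In case (ii) we have $W=W_0\times\mathbb{A}^1$, where $W_0$ is the normalized blow-up of $\prod_\qq(\qq\cap A)$ in $\Spec(A)$.

We first study the fibre $F$ of $W$ over a prime $\qq\in Q$. It is projective over $\kappa(\qq)$, and it is connected by \ref{V:stein}. The preimage of $\VV(\rr_\qq)$ is a Cartier divisor, so the fibre over $\rr_\qq$ has pure dimension $\hgt\rr_\qq-1$. The same holds for $F$: in case (ii), both fibres are obtained by field extension from the fibre of $W_0$ over $\qq\cap A$. Hence $F$ has pure codimension $r:=1+\hgt\qq-\hgt\rr_\qq$ in $W\times_B\Spec(B_\qq)$. It is locally defined there by $r$ equations, since, if $\qq\neq\rr_\qq$, the ideal $\qq B_\qq$ is generated by $\rr_\qq$ and one polynomial in $z$.

Divide the irreducible components of $F$ into two nonempty groups, with unions $F'$ and $F''$, and let $\xi$ be a generic point of the nonempty set $F'\cap F''$. The punctured spectrum of $\mathcal{O}_{F,\xi}$ is disconnected, and $\dim\mathcal{O}_{W,\xi}=\dim\mathcal{O}_{F,\xi}+r$. By \ref{V:groth}, $\dim\mathcal{O}_{F,\xi}=1$. Thus any two components of $F$ are joined by a sequence of components in which consecutive ones meet in codimension one. By \ref{V:ample}, the zero set of a section of an ample line bundle on $F$ is therefore nonempty, and it is connected if $\qq$ is not minimal in $Q$.

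Now embed $W$ in a projective space. In case (ii), do so through the Segre embedding of $W_0\times\mathbb{A}^1\subseteq\mathbb{P}^N\times\mathbb{P}^1$. Let $H$ be a general hyperplane section. By \ref{V:bertini} it is normal, and in case (i) it is irreducible. In case (ii), its equation is $\ell_1z=\ell_2$, where $\ell_1,\ell_2$ are general linear forms on $W_0$. Their common zero set has codimension at least $2$, so $H$ is irreducible and birational to $W_0$. In both cases, $H$ meets the dense open set where $W\to\Spec(B)$ is an isomorphism and no nonzero element of $S$ vanishes.

Let $\Spec(A')$ be the normalization of the image of $H$ in $\Spec(B)$. Then $\dim A'=d$, no nonzero element of $S$ becomes zero in $A'$, and in case (ii) $A'$ is an overring of $A$. Since $H$ is normal, it maps to $\Spec(A')$; this map is proper and birational, hence surjective. So the finite discrete set of the primes of $A'$ over $\qq\in Q$ is the image of $H\cap F$. Consequently it is nonempty, and it is a single point if $\qq$ is not minimal in $Q$.

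Choose a prime $\qq'$ of $A'$ over each $\qq\in Q$. By going-up and the uniqueness just proved, $\qq\mapsto\qq'$ preserves the order. Put $\varphi'(x):=\psi(x)'$ if $\psi(x)\in Q$, and $\varphi'(x):=(0)$ otherwise. In the latter case $S\cap\varphi(x)=S\cap\psi(\eta)\subseteq\{0\}$. Hence $B\to A'$ respects $S$.
\end{proof}

\section{The countable case}
We can now put the pieces together.
\begin{teor}\label{teor:main}
Let $X$ be an irreducible spectral space of finite dimension $n$ with a countable base, and let $k$ be a field. Then:
\begin{enumerate}[\upshape(a)]
\item $X$ is homeomorphic to the spectrum of an integrally closed $k$-domain of transcendence degree $n$;
\item $X$ is homeomorphic to the spectrum of a quasi-Pr\"ufer $k$-domain of transcendence degree $n$;
\item if $k$ is infinite and $A$ is any finitely generated $k$-domain with $\dim A>n$, then $X$ is homeomorphic to the spectrum of an integrally closed overring of $A$.
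\end{enumerate}
\end{teor}
\begin{proof}
If $n=0$ we can take a field, so let $n\geq1$. In (a) and (b) we may replace $k$ by its algebraic closure. If $k$ is uncountable, let $k_0$ be a countable elementary subfield, chosen in (c) so that $A$ is defined over it. Then $k_0\subseteq k$ is a regular extension, and $k_0$ is infinite and is algebraically closed if $k$ is. By Proposition \ref{prop:basechange}, the theorem for $k_0$ implies the theorem for $k$. We may thus assume that $k$ is countable.

We construct charts $(A_i,\varphi_i)$, finite sets $S_i\subseteq A_i$ and homomorphisms $u_i\colon A_i\to A_{i+1}$ such that $u_i$ respects $S_i$ and $u_i(S_i)\subseteq S_{i+1}$. To \emph{mark} an element is to add it to the current finite set. The images of marked elements stay marked, and every homomorphism that we use respects the marked elements. So $Z(a)$ never changes after $a$ has been marked.

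Let $A_0:=k[T_1,\ldots,T_n]$ in (a) and (b), and let $A_0$ be the normalization of $A$ in (c). Let $\varphi_0$ be constantly $(0)$. There is one task for each $Y\in\CC(X)\setminus\{X\}$, and one for each ordered pair of elements of each $A_j$. Only countably many tasks arise at each stage, so we can arrange that every task is performed at some later step, as follows.
\begin{itemize}
\item For a set $Y$, use Lemma \ref{lemma:variable} to adjoin $z$ with $Z(z)=Y$, and mark $z$.
\item For a pair, let $a,b$ be its images in the current chart, and mark them. Use Lemma \ref{lemma:variable} to obtain $Z(a+zb)=Z(a)\cap Z(b)$, and mark $a+zb$. Next, if $a,b\neq0$ and $Z(b)\subseteq Z(a)$, use Lemma \ref{lemma:fraction} to make a power of $a$ divisible by $b$. Finally, in case (b), if $a,b\neq0$, apply Lemma \ref{lemma:content} and mark $z_0,\ldots,z_m$.
\end{itemize}
In cases (a) and (c), we apply Proposition \ref{prop:normalcut} immediately after each use of Lemma \ref{lemma:variable} and the corresponding marking, and we use the second part of Lemma \ref{lemma:fraction}. Then every $A_i$ is normal; it has dimension $n$ in case (a), and it is an overring of $A$ in case (c). In case (b), we use the first part of Lemma \ref{lemma:fraction}, and we end each step by applying Proposition \ref{prop:cut}. Then $\dim A_i\leq n$.

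Let $D:=\varinjlim A_i$, which is a domain. Every element of $D$ has a marked representative $a$, and $Z(a)$ does not depend on which one is chosen. For $x\in X$, the set $\varphi(x):=\{a\in D\mid x\in Z(a)\}$ is a prime ideal, since any finitely many elements of $D$ have marked representatives in a common $A_i$. Moreover, $Z(a)=X$ if and only if $a=0$. The tasks guarantee (H1), (H2) and (H3). By Lemma \ref{lemma:criterion}, $\varphi\colon X\to\Spec(D)$ is a homeomorphism.

In cases (a) and (c), $D$ is a direct limit of normal domains, so it is integrally closed; in case (c), it is an overring of $A$. In case (b), each nonzero fraction $a/b$ is a root of a polynomial $\sum z_iT^i$ with $\bigcap_iZ(z_i)=\emptyset$. No prime of $D$ contains all the $z_i$, so $D$ is quasi-Pr\"ufer. Finally, in cases (a) and (b), any $n+1$ elements of $D$ come from some $A_i$, so they are algebraically dependent over $k$. Therefore $n=\dim D\leq\trdeg_kD\leq n$.
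\end{proof}

\begin{cor}\label{cor:classification}
Let $k$ be a countable field and let $X$ be a topological space.
\begin{enumerate}[\upshape(a)]
\item $X$ is the spectrum of a $k$-domain of transcendence degree $n$ if and only if $X$ is an irreducible spectral space with a countable base and $\dim X\leq n$.
\item Suppose that $k$ is infinite. Then $X$ is the spectrum of an overring of $k[T_1,\ldots,T_m]$, for some $m$, if and only if $X$ is an irreducible spectral space with a countable base and finite dimension.
\end{enumerate}
The same classes of spaces arise if the domains are required to be integrally closed.
\end{cor}
\begin{proof}
The domains in question are countable, and their dimension is at most their transcendence degree. The converse follows from Theorem \ref{teor:main}, applied in (a) over a purely transcendental extension of $k$ of degree $n-\dim X$.
\end{proof}

\begin{cor}
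Let $k$ be a field. Every spectral space of dimension $n$ with a countable base is the spectrum of a $k$-algebra in which any $n+1$ elements are algebraically dependent.
\end{cor}
\begin{proof}
After adding a generic point, we can realize the space as $\Spec(D/I)$, where $D$ is a $k$-domain of transcendence degree $n+1$ and $I\neq(0)$. If $a_0,\ldots,a_n\in D$ are algebraically independent, then $D$ is algebraic over $k[a_0,\ldots,a_n]$, and so $I\cap k[a_0,\ldots,a_n]\neq(0)$.
\end{proof}

We end with two examples on the hypotheses of Theorem \ref{teor:main}. First, the condition $\dim A>n$ in (c) cannot be weakened. Let $n\geq1$, and let $X$ be obtained from the Cantor set by adding a generic point $n$ times. Then $X$ consists of a chain $x_0<\cdots<x_{n-1}$ below a Cantor set of closed points. Suppose that $X=\Spec(D)$, where $D$ is a $k$-domain whose quotient field is finitely generated of transcendence degree $n$. Some valuation overring $V$ of rank at least $n-1$ has center $\pp:=x_{n-1}$, and $\trdeg_k\kappa(V)\geq\dim D/\pp=1$. So equality holds in Abhyankar's inequality, and $\kappa(V)$ is finitely generated of transcendence degree $1$ over $k$ \cite{abhyankar}. By the Krull--Akizuki theorem, $D/\pp$ is then Noetherian. This is impossible, because its spectrum contains a Cantor set.

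Second, the countable base cannot be dropped from (a) and (b), however large $k$ is. Give the ordinal $\omega_1$ its order topology, and let $X:=\omega_1\cup\{\eta\}$, where the proper closed sets are the compact subsets of $\omega_1$. This is an irreducible spectral space of dimension $1$, whose patch topology is that of $\omega_1+1$. Suppose that $X=\Spec(D)$ with $\trdeg_kD=1$, and take $t\in D$ transcendental over $k$. Every nonzero prime of $D$ contains exactly one monic irreducible polynomial $f\in k[t]$. The sets $\VV(f)$ thus partition $\omega_1$ into compact open sets. This is impossible, because $\omega_1$ is countably compact and not compact.

\end{document}
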